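\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4}
\usepackage[mathscr]{eucal}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\area}{\operatorname{area}}
\newcommand{\Prob}{\operatorname{Prob}}
\newcommand{\ddc}{dd^c}
\newcommand{\Cc}{\mathscr{C}}
\newcommand{\Ec}{\mathscr{E}}
\newcommand{\Gc}{\mathscr{G}}
\newcommand{\Sc}{\mathscr{S}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}

\title{Sharp equidistribution speed for endomorphisms of projective spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
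Let $f$ be any holomorphic endomorphism of $\P^k$ of degree $d\geq 2$. Outside an explicit analytic set, the preimages of a point under $f^n$ equidistribute with error $O(d^{-\alpha n/2})$ on $\Cc^\alpha$ functions for $0<\alpha<2$, and $d^{-n+o(n)}$ on $\Cc^2$ functions. The first bound is optimal. At the remaining points we determine the error up to a power of $n$, in terms of the multiplicities of $f$ along periodic subvarieties.
\end{abstract}

\section{Introduction}

Consider a holomorphic map $f:\P^k\to\P^k$ of algebraic degree $d\geq 2$, with equilibrium measure $\mu$. For $a\in\P^k$, the points of $f^{-n}(a)$, taken with their multiplicities, define the probability measure
$$\mu_n^a:=d^{-kn}(f^n)^*(\delta_a).$$
It tends to $\mu$ exactly when $a$ is outside the largest totally invariant proper analytic set $\Ec$, see \cite{DS03,DSsurvey}. For $0<\alpha\leq 2$ we measure the error by
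$$\|\mu_n^a-\mu\|_{-\alpha}:=\sup\big\{|\langle\mu_n^a-\mu,\varphi\rangle|:\ \|\varphi\|_{\Cc^\alpha}\leq 1\big\}.$$

By a {\it variety} we mean an irreducible analytic subset of $\P^k$. It is {\it periodic} if $f^p(V)=V$ for some $p\geq 1$. In that case, let $\kappa(V)^p$ be the local degree of $f^p:\P^k\to\P^k$ at a generic point of $V$, and put
$$\rho(V):={\kappa(V)\over d^{\,\codim V}}\cdot$$
We will see that $\rho(V)\leq 1$ and that only finitely many periodic varieties satisfy $\rho(V)>1/d$. For a point $a$, let $\rho(a)$ be the largest of $1/d$ and of the numbers $\rho(V)$, where $V\neq\P^k$ is periodic and contains $a$. Then
$$\Sigma:=\{a:\rho(a)>1/d\}\qquad\mbox{and}\qquad\Sigma_\theta:=\{a:\rho(a)\geq\theta\},\quad 1/d<\theta\leq 1,$$
are invariant proper analytic sets, possibly empty. Distances are chordal, so that $\P^k$ has diameter 1, and $\dist(a,\varnothing):=1$.

\begin{theorem}\label{th_main}
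Let $f$ be a holomorphic endomorphism of $\P^k$ of algebraic degree $d\geq 2$. Let $0<\alpha\leq 2$ and $d^{-\alpha/2}\leq\theta\leq 1$, with $\theta>1/d$ if $\alpha=2$. There is a constant $A>0$ such that for all $a\notin\Sigma_\theta$ and $n\geq 0$,
$$\|\mu_n^a-\mu\|_{-\alpha}\leq A\Big[1+\log{1\over\dist(a,\Sigma_\theta)}\Big]^{\alpha/2}\theta^n.$$
\end{theorem}

The result to be compared with is Theorem 1.1 of Dinh and Sibony \cite{DS10}. For $1<\lambda<d$, it gives the rate $\lambda^{-\alpha n/2}$ outside the set $E_\lambda$ of points over which the local degrees of $f^n$ have exponential growth rate at least $d/\lambda$. Since $\Sigma_{\lambda^{-\alpha/2}}\subset\Sigma_{1/\lambda}\subset E_\lambda$, it follows from the case $\theta=\lambda^{-\alpha/2}$ above. Theorem \ref{th_main} reaches the limit value $\lambda=d$ when $\alpha<2$. It also has a smaller exceptional set: for $\alpha=2$, a periodic variety of codimension $c$ has to be removed only if $\kappa(V)\geq d^c/\lambda$, instead of $\kappa(V)\geq d/\lambda$. Finally, the single analytic set $\Sigma$ serves for all the rates.

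\begin{corollary}\label{cor_main}
If $a\notin\Sigma$, then $\|\mu_n^a-\mu\|_{-\alpha}=O(d^{-\alpha n/2})$ for every $\alpha<2$, and $\|\mu_n^a-\mu\|_{-2}=O(\lambda^{-n})$ for every $\lambda<d$. The Wasserstein distance $W_1(\mu_n^a,\mu)$ is $O(d^{-n/2})$ as soon as $\rho(a)<d^{-1/2}$.
\end{corollary}

The next theorem treats the points which are left out.

\begin{theorem}\label{th_excep}
Let $a\in\Sigma$ and $0<\alpha\leq 2$ be such that $\rho(a)\geq d^{-\alpha/2}$. There are constants $A,M>0$ such that for all $n\geq 1$,
$$A^{-1}n^{-M}\rho(a)^n\leq\|\mu_n^a-\mu\|_{-\alpha}\leq An^M\rho(a)^n.$$
Moreover, there is a smooth function $\chi$, depending only on $f$, such that
$$\limsup_{n\to\infty}\rho(a)^{-n}\langle\mu_n^a-\mu,\chi\rangle>0\qquad\mbox{for every }a\in\Sigma.$$
\end{theorem}

Together, the two theorems identify the exceptional sets.

\begin{corollary}
For $d^{-\alpha/2}<\theta\leq 1$, we have $\|\mu_n^a-\mu\|_{-\alpha}=o(\theta^n)$ if and only if $a\notin\Sigma_\theta$. In particular, $\Sigma_1=\Ec$.
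\end{corollary}

Neither the rate $d^{-\alpha n/2}$ nor the presence of extra factors in the other cases can be avoided in general.

\begin{proposition}\label{prop_ex}
{\rm (1)} If $f$ is a Latt\`es map, then $\|\mu_n^a-\mu\|_{-\alpha}\geq c\,d^{-\alpha n/2}$ for all $a$ and $n$, with $c>0$.

{\rm (2)} For all $k\geq 1$ and all integers $1\leq m<d$, there are a map $f$ of degree $d$, a point $a$ with $\rho(a)=m/d$, a smooth function $\varphi$ and $c>0$ such that for $n\geq 1$,
$$|\langle\mu_n^a-\mu,\varphi\rangle|\geq\begin{cases}c\,n^kd^{-n}&\mbox{if }m=1,\\ c\,n^{k-1}\rho(a)^n&\mbox{if }m\geq 2.\end{cases}$$
\end{proposition}

In one variable, equidistribution goes back to Brolin \cite{Brolin}, Lyubich \cite{Lyubich} and Freire--Lopes--Ma\~n\'e \cite{FLM}, and an exponential speed is due to Drasin--Okuyama \cite{DO}. Hao--Ji \cite{HJ} and Okuyama \cite{Okuyama} recently obtained $O(nd^{-n})$ on $\Cc^2$ functions at all points which are not superattracting periodic. For $k=1$ and $\alpha=2$, this is better than Corollary \ref{cor_main}.

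In several variables, equidistribution was established in \cite{FS,BD,DS03}. The estimate of \cite{DS10} was extended to hypersurfaces by Taflin \cite{Taflin}, to certain currents by Ahn \cite{Ahn}, and to cycles of all dimensions by Liu--Yang--You \cite{LYY}. For points, the bound in \cite{LYY} has the same form as in \cite{DS10}; that paper also gives an example where the multiplicity at a fixed point slows down the convergence.

Okuyama \cite{Okuyama} asks whether $O(nd^{-n})$ extends to $\P^k$. By Proposition \ref{prop_ex}, for $k\geq 2$ this bound may fail outside $\Sigma$. We do not settle whether it holds outside a larger analytic set. For $\alpha=2$ and $a\notin\Sigma$, we prove only that the loss with respect to $d^{-n}$ is subexponential.

The proof combines the d.s.h.\ estimates used in \cite{DS10} with the inverse branches of Lyubich and Briend--Duval. There are two further ingredients. First, we bound the {\it mass} of the preimages close to a subvariety, rather than their largest multiplicity. This is where the codimension enters. Second, the inverse branches which meet the critical values are not discarded. We apply to them the estimate being proved, at an earlier time. This allows us to work on discs whose radius does not depend on $n$.

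\section{D.s.h.\ functions and mean values}

Throughout, $C$ and $c$ denote positive constants which may change from line to line, and $\omega$ is the Fubini--Study form of mass 1. Let $B(x,r)$ be the Euclidean ball of radius $r\leq 1$ in a unitary affine chart centered at $x$. Its points are within distance $r$ of $x$, and it contains the points within distance $r/2$. Let $\sigma_{x,r}$ be the uniform probability measure on its boundary.

Put $P:=d^{-k}f_*$, so that $P^n\varphi(a)=\langle\mu_n^a,\varphi\rangle$. This operator preserves continuity and the integral against $\mu$. A function $\varphi$ is {\it d.s.h.} if it is a difference of quasi-p.s.h.\ functions. We write $\|\varphi\|_*$ for the infimum of the mass of $S^\pm$ over all decompositions $\ddc\varphi=S^+-S^-$ into positive closed currents. We use the following facts, see \cite[Sections 2 and 5]{DS10}. The measure $\mu$ has no mass on pluripolar sets. We have $\|\varphi\|_*\leq C\|\varphi\|_{\Cc^2}$ and $\|P\varphi\|_*\leq d^{-1}\|\varphi\|_*$. If $\langle\mu,\varphi\rangle=0$, then outside a pluripolar set $\varphi=u^+-u^-+b$, where $u^\pm$ are quasi-p.s.h.\ and $b$ is a constant, with
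\begin{equation}\label{eq_dsh}
\max u^\pm=0,\qquad\ddc u^\pm\geq-C\|\varphi\|_*\,\omega,\qquad|b|\leq C\|\varphi\|_*.
\end{equation}

\begin{lemma}\label{lem_sphere}
Let $\langle\mu,\varphi\rangle=0$, $0<r\leq 1$ and $\eta:=(1+\log(1/r))d^{-n}$. Then $|\langle\sigma_{x,r},P^n\varphi\rangle|$ is at most $C\eta\|\varphi\|_*$ if $\varphi$ is $\Cc^2$, and at most $C\eta^{\alpha/2}\|\varphi\|_{\Cc^\alpha}$ if $\varphi$ is $\Cc^\alpha$. The constant depends only on $f$ and $\alpha$.
\end{lemma}
\proof
The functions $u$ with $\max u=0$ and $\ddc u\geq-\omega$ form a bounded set in $L^1$. In the chart centered at $x$, the function $u+\frac12\log(1+|z|^2)$ is p.s.h. Its mean over $\{|z|=r\}$ is a convex non-decreasing function of $\log r$, uniformly bounded for $1\leq r\leq 2$. Hence $|\langle\sigma_{x,r},u\rangle|\leq C(1+\log(1/r))$ for $r\leq 1$. Applying \eqref{eq_dsh} to $P^n\varphi$ gives the first bound.

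So the linear form $\varphi\mapsto\langle\sigma_{x,r},P^n\varphi\rangle-\langle\mu,\varphi\rangle$ has norm at most $C\eta$ on $\Cc^2$, and at most 2 on $\Cc^0$. The second bound follows by interpolation.
\endproof

\begin{lemma}\label{lem_disc}
Let $g$ be a holomorphic map from the unit disc to $\P^k$, and let $\area(g):=\int g^*\omega$. For $0<\epsilon\leq 1/4$ and $\varphi$ of class $\Cc^\alpha$,
$$\Big|\varphi(g(0))-{1\over 2\pi}\int_0^{2\pi}\varphi(g(\epsilon e^{it}))\,dt\Big|\leq C\big(\|\varphi\|_\infty+\epsilon^\alpha\|\varphi\|_{\Cc^\alpha}\big)\area(g)^{\alpha/2},$$
where $C$ depends only on $k$ and $\alpha$.
\end{lemma}
\proof
We may assume that $\area(g)$ is less than a small constant, since the left side is at most $2\|\varphi\|_\infty$. The area-diameter inequality \cite[Appendice]{BD} says that the image of $\{|\zeta|<1/2\}$ has diameter at most $C\area(g)^{1/2}$. In the chart centered at $g(0)$, the Schwarz lemma then gives $|g(\zeta)|\leq C\epsilon\area(g)^{1/2}$ for $|\zeta|=\epsilon$. Write
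$$\varphi(z)=\varphi(0)+l(z)+O(\|\varphi\|_{\Cc^\alpha}|z|^\alpha)$$
with $l$ real linear, and $l=0$ if $\alpha\leq 1$. The function $l\circ g$ is harmonic and vanishes at 0, so its mean over the circle is zero.
\endproof

\section{Exceptional sets}

We write $\kappa_n(x)$ for the local degree of $f^n$ at $x$. The sets $\{\kappa_n\geq s\}$ are analytic. For a variety $W$, let $\kappa_n(W):=\min_W\kappa_n$ be the generic value. The image $f(W)$ is a variety of the same dimension, and $\kappa_n(W)=\prod_{j<n}\kappa_1(f^j(W))$. Thus, for $V$ periodic, $\kappa(V)$ is the geometric mean of $\kappa_1$ over the cycle of $V$. In this section $V=\P^k$ is allowed, with $\kappa(\P^k)=1$. A set $Y$ is {\it forward invariant} if $f(Y)\subset Y$.

\begin{lemma}\label{lem_mass}
Suppose $f^p(V)=V$ and $a\in V$. Then $\mu_p^a(V)\geq\rho(V)^p$, with equality for $a$ generic in $V$. In particular, $\kappa(V)\leq d^{\,\codim V}$. If $Y\supset V$ is a forward invariant analytic set, then $\mu_n^a(Y)\geq\rho(V)^{n+p}$ for all $n$.
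\end{lemma}
\proof
A generic point of $V$ has $d^{p\dim V}$ preimages in $V$ under $f^p$, each of multiplicity $\kappa(V)^p$. This is the equality. The inequality follows because $a\mapsto\mu_p^a(V)$ is upper semi-continuous. By iteration $\mu_{jp}^a(V)\geq\rho(V)^{jp}$. Finally, $\mu_n^a(Y)$ is non-increasing in $n$, since $f_*\mu_{n+1}^a=\mu_n^a$.
\endproof

The next lemma is a variant of results of Favre \cite{Favre}, Dinh \cite{Dinh} and Gignac \cite{Gignac} on cocycles and measures for the Zariski topology. We prove the form that we need.

\begin{lemma}\label{lem_limit}
Let $W_i$ be varieties such that $\kappa_{n_i}(W_i)\geq\delta^{n_i}$, where $n_i\to\infty$ and $\delta\geq 1$. Then there is a periodic variety $V$ with $\kappa(V)\geq\delta$ which, for infinitely many $i$, contains some $f^j(W_i)$ with $0\leq j<n_i$.
\end{lemma}
\proof
For $Z$ analytic, let $m(Z)$ be the limit, along a fixed non-principal ultrafilter, of
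$$n_i^{-1}\,\#\{0\leq j<n_i:\ f^j(W_i)\subset Z\}.$$
Then $m$ is monotone, $m(\varnothing)=0$, $m(\P^k)=1$ and $m(f^{-1}(Z))=m(Z)$. As the $f^j(W_i)$ are irreducible, we also have $m(Z\cup Z')=m(Z)+m(Z')-m(Z\cap Z')$.

For a variety $V$, put $m_V:=m(V)-\sup m(Z)$, the supremum being over the analytic sets $Z\subsetneq V$. Noetherian induction gives
$$m(Z)=\sum_{V\subset Z}m_V.$$
Indeed, the inductive step is the definition of $m_Z$ if $Z$ is irreducible, and the inclusion-exclusion formula otherwise. Moreover, this identity determines the weights $m_V$. Applying it to $f^{-1}(Z)$, we get $m_V=\sum_{f(V')=V}m_{V'}$. So the weights define an invariant probability on a countable set of varieties. It follows that the varieties of positive weight are periodic and that the weight is constant on each cycle.

The function $\log\kappa_1$ is a linear combination of the characteristic functions of the nested analytic sets $\{\kappa_1\geq s\}$, $2\leq s\leq d^k$. Therefore
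$$\log\delta\leq\lim n_i^{-1}\log\kappa_{n_i}(W_i)=\sum_Vm_V\log\kappa_1(V)=\sum_Vm_V\log\kappa(V).$$
Some $V$ of positive weight thus has $\kappa(V)\geq\delta$. Since $m(V)>0$, it has the required property.
\endproof

\begin{proposition}\label{prop_finite}
Only finitely many periodic varieties satisfy $\rho(V)>1/d$.
\end{proposition}
\proof
Otherwise, there are periodic varieties $W_i$ of the same codimension $c\geq 1$, in distinct cycles, with $\kappa(W_i)>d^{c-1}$. Apply Lemma \ref{lem_limit} with $\delta=d^{c-1}$ and $n_i$ a multiple of the period of $W_i$. We get a periodic variety $V$ with $\kappa(V)\geq d^{c-1}$ which contains members of infinitely many of these cycles. So $\codim V\leq c-1$, and Lemma \ref{lem_mass} forces $\codim V=c-1$ and $\kappa(V)=d^{c-1}$.

Let $W\subset V$ be one of these members. As $\kappa(W)>\kappa(V)$, we have $\kappa_1(f^j(W))>\kappa_1(V')$ for some $j$, where $V':=f^j(V)$. For reasons of dimension, $f^j(W)$ is an irreducible component of $V'\cap\{\kappa_1>\kappa_1(V')\}$. There are finitely many such components, a contradiction.
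\endproof

\begin{lemma}\label{lem_block}
Let $Y$ be a forward invariant analytic set, $q\geq 0$ and $\delta>1$. Assume that $\kappa(V)<\delta$ for every periodic variety $V\not\subset Y$ of dimension $\geq q$. Then there are $N\geq 1$ and an analytic set $Z'$ of dimension $<q$, empty if $q=0$, such that
$$f^N\big(\{\kappa_N\geq\delta^N\}\big)\subset Y\cup Z'.$$
\end{lemma}
\proof
If not, for every $N$ the set $\{\kappa_N\geq\delta^N\}$ has a component $W_N$ of dimension $\geq q$ with $f^N(W_N)\not\subset Y$. The variety $V$ of Lemma \ref{lem_limit} has dimension $\geq q$. It is not contained in $Y$, since $Y$ is forward invariant. This contradicts the hypothesis.
\endproof

\section{{\L}ojasiewicz inequalities and mass of preimages}

For an analytic set $Z$ and $t>0$, put
$$Z[t]:=\{x:\dist(x,Z)\leq e^{-t}\},\qquad w_Z(x):=1+\log{1\over\dist(x,Z)}\cdot$$
Fix a Lipschitz constant $L\geq e$ for $f$. If $Y$ is forward invariant and $f^j(x)=a$, then
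\begin{equation}\label{eq_w}
w_Y(x)\leq w_Y(a)+j\log L.
\end{equation}

We use the {\L}ojasiewicz inequality in the following form \cite[Cor.\ 2.6.7]{BCR}. If $u,v\geq 0$ are continuous semi-algebraic functions on a compact semi-algebraic set and $\{u=0\}\subset\{v=0\}$, then $v\leq Cu^c$. The chordal distance is semi-algebraic, and the fiber $f^{-N}(y)$, listed with multiplicities, depends continuously and semi-algebraically on $y$. Parts (1) and (2) below are close to the estimates of \cite[Section 4]{DS10}.

\begin{lemma}\label{lem_loj}
{\rm (1)} There are $C>0$ and $0<\gamma\leq 1/2$ such that $\diam S\leq C(\diam f^j(S))^{\gamma^j}$ for every connected set $S$ and every $j\geq 0$.

{\rm (2)} Given $N$ and $\delta>1$, there are $C,c>0$ such that, if a set $S$ contains at least $\delta^N$ points of $f^{-N}(y)$ counted with multiplicity, then
$$\dist\big(y,f^N(\{\kappa_N\geq\delta^N\})\big)\leq C(\diam S)^c.$$

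{\rm (3)} Let $X\neq\P^k$ be a variety with $f(X)=X$. There are an analytic set $Z\subsetneq X$ and $K_0\geq 1$ such that $\mu_1^y(X[t])\leq\rho(X)$ whenever $t\geq K_0$ and $y\notin Z[t/K_0]$.
\end{lemma}
\proof
(1) We have $\dist(x,f^{-1}(y))\leq C\dist(f(x),y)^\gamma$ for some $\gamma\leq 1/2$. So $S$ is covered by $d^k$ balls of radius $C(\diam f(S))^\gamma$. By connectedness, $\diam S\leq C_0(\diam f(S))^\gamma$ with $C_0\geq 1$. Iterating gives the result with the constant $C_0^2$.

(2) Let $u(y)$ be the smallest diameter of a family of $\lceil\delta^N\rceil$ points of the fiber. It vanishes only on $f^N(\{\kappa_N\geq\delta^N\})$. Compare it with the distance to this set.

(3) The number $l:=d^k\rho(X)$ is an integer, and we may assume $l<d^k$. By Lemma \ref{lem_mass}, there is an analytic set $Z\subsetneq X$ such that for $y\notin Z$ at most $l$ points of $f^{-1}(y)$, counted with multiplicity, lie in $X$. Let $u(y)$ be the $(l+1)$-th smallest of the distances from the points of the fiber to $X$. It vanishes only on $Z$. If $\mu_1^y(X[t])>\rho(X)$, then $u(y)\leq e^{-t}$ and so $\dist(y,Z)\leq Ce^{-ct}$. It remains to take $K_0$ large.
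\endproof

For a forward invariant proper analytic set $Y$ and $0\leq q\leq k-1$, define
$$\rho_q(Y):=\sup_V\ \kappa(V)\,d^{\,\min(q,\dim V)-k},$$
where $V$ runs over the periodic varieties not contained in $Y$, including $\P^k$. This number is non-decreasing in $q$, and
\begin{equation}\label{eq_rho}
\rho_{k-1}(Y)=\max_{a\notin Y}\rho(a).
\end{equation}
The following estimate is the main tool of the paper.

\begin{proposition}\label{prop_count}
Let $Y$ and $q$ be as above, let $\theta>\rho_q(Y)$, and let $Z$ be an analytic set of dimension $\leq q$. There are $C,K\geq 1$ such that
$$\mu_n^a(Z[t])\leq C\theta^n\qquad\mbox{for all }a\notin Y,\ n\geq 0\mbox{ and }t\geq K^{n+1}w_Y(a).$$
\end{proposition}
\proof
We use induction on $q$, the case of the empty set being trivial. So we may assume that $Z$ is irreducible of dimension $q$. Choose $\rho_q(Y)<\theta_1<\theta$ and put $\delta:=\theta_1d^{k-q}>1$. Lemma \ref{lem_block} applies and provides $N$ and $Z'$. By the induction hypothesis and \eqref{eq_w}, there is $K'$ such that, with $t':=K'^{\,n+1}w_Y(a)$,
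\begin{equation}\label{eq_ind}
\mu_j^a(Z'[t'])\leq C\theta_1^j\quad\mbox{and}\quad f^{-j}(a)\cap Y[t']=\varnothing\qquad\mbox{for }0\leq j\leq n.
\end{equation}
The constant $K$ will be much larger than $K'$.

For $0\leq m\leq n$ and $b\in f^{-(n-m)}(a)$, let $S_{m,b}$ be the set of $x\in f^{-m}(b)\cap Z[t]$ such that $f^i(x)\notin Z'[t']$ for $0\leq i<m$. We claim that
\begin{equation}\label{eq_claim}
\mu_m^b(S_{m,b})\leq C\theta_1^m.
\end{equation}
Put $r:=4L^ne^{-t}$ and $B:=B(b,2r)$. For $K$ large, we have $4r\leq 1$. Consider the connected components $U$ of $f^{-m}(B)$ which contain a point $x$ of $S_{m,b}$.

We first count them. The closed ball of center $x$ and radius $e^{-t}$ meets $Z$ and is sent by $f^m$ into $B(b,r)$. So $f^m(U\cap Z)$ is an analytic subset of $B$, of pure dimension $q$, which meets $B(b,r)$. By Lelong's inequality, its volume is at least $cr^{2q}$. On the other hand, the sum over $U$ of the currents $(f^m)_*[U\cap Z]$ is bounded by $(f^m)_*[Z]$, whose total mass is $d^{qm}\deg Z$. By the monotonicity of Lelong ratios \cite[Ch.\ III]{Demailly}, the mass of the last current in $B$ is at most $Cr^{2q}d^{qm}$. So there are at most $Cd^{qm}$ components $U$.

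We now bound the degree of $f^m:U\to B$. The sets $U_i:=f^i(U)$, $i\leq m$, have diameter at most $C(4r)^{\gamma^n}$ by Lemma \ref{lem_loj}(1). Suppose that $f^N:U_i\to U_{i+N}$ has degree $\geq\delta^N$ for some $i$ with $i+N<m$. Then Lemma \ref{lem_loj}(2) gives
$$\dist(f^{i+N}(x),Y\cup Z')\leq C(16L^ne^{-t})^{c\gamma^n}<e^{-t'},$$
provided that $K$ is large enough, independently of $a$ and $n$. This contradicts \eqref{eq_ind} and the definition of $S_{m,b}$. Cutting $f^m$ into blocks of length $N$ and a last block of length $\leq N$, we see that its degree on $U$ is at most $d^{kN}\delta^m$. Therefore $\mu_m^b(S_{m,b})\leq Cd^{-km}d^{qm}\delta^m$, which is \eqref{eq_claim}.

Finally, for $x\in f^{-n}(a)\cap Z[t]$, let $m$ be the first $i<n$ with $f^i(x)\in Z'[t']$, and let $m:=n$ if there is none. Then $x\in S_{m,b}$ with $b=f^m(x)$. Since $\mu_n^a=\int\mu_m^b\,d\mu_{n-m}^a(b)$, we obtain
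$$\mu_n^a(Z[t])\leq C\theta_1^n+C\sum_{m<n}\mu_{n-m}^a(Z'[t'])\,\theta_1^m\leq C(n+1)\theta_1^n\leq C\theta^n.$$
\endproof

\section{Equidistribution}

By \eqref{eq_rho}, Theorem \ref{th_main} is the case $Y=\Sigma_\theta$ of part (a) below. Part (b) will be used for the lower bound in Theorem \ref{th_excep}.

\begin{proposition}\label{prop_main}
Let $Y$ be a forward invariant proper analytic set and $w:=w_Y$. Let $0<\alpha\leq 2$ and $d^{-\alpha/2}\leq\theta\leq 1$, with $\theta>\rho_{k-1}(Y)$. There is $A>0$ such that the following holds for all $a\notin Y$, $n\geq 0$ and $\varphi$ of class $\Cc^\alpha$ with $\langle\mu,\varphi\rangle=0$.

{\rm (a)} We have $|P^n\varphi(a)|\leq A\|\varphi\|_{\Cc^\alpha}\,w(a)^{\alpha/2}\theta^n$.

{\rm (b)} If $\alpha=2$, then for every $s\geq 1$,
$$|P^n\varphi(a)|\leq A\big(\|\varphi\|_\infty+e^{-2s}\|\varphi\|_{\Cc^2}+s\|\varphi\|_*\big)\big(1+w(a)/s\big)\theta^n.$$
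\end{proposition}

We treat both parts at once. In case (a), put $H:=\|\varphi\|_{\Cc^\alpha}$, $v:=w^{\alpha/2}$ and $\epsilon:=1/4$. In case (b), let $H$ be the first bracket, $v:=1+w/s$ and $\epsilon:=e^{-s}/4$. We have to show that the finite numbers
$$M_n:=\sup_{a\notin Y}{|P^n\varphi(a)|\over v(a)\theta^n}$$
are bounded by a constant times $H$. The constants below do not depend on $a$, $n$, $s$ or $\varphi$.

Let $Z$ be the hypersurface of critical values of $f$. Choose $\rho_{k-1}(Y)<\theta_1<\theta$, and let $C_1,K$ be the constants of Proposition \ref{prop_count} for $Z$ and $\theta_1$. Put $C_2:=2+\log L$. Since $\theta>\theta_1>1/d$, we can fix $J\geq 1$, and then $J'\geq 1$, such that
\begin{equation}\label{eq_J}
2C_2C_1\sum_{i\geq J}i\Big({\theta_1\over\theta}\Big)^i\leq{1\over 4},\qquad 2C_2\deg Z\sum_{j>J'}(J+j)\,d^{-j}\theta^{-J-j}\leq{1\over 4}\cdot
\end{equation}
For $a\notin Y$, put $t:=K^{J+J'+1}w(a)$ and $r:=e^{-Rw(a)}$. By Lemma \ref{lem_loj}(1), we can fix the constant $R$ so large that:
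\begin{itemize}
\item[(i)] $r\leq\frac12L^{-J}\dist(a,Y)$;
\item[(ii)] a connected set $S$ with $\diam f^j(S)\leq 2r$ for some $j\leq J'$ has diameter at most $e^{-t}$.
\end{itemize}
For $x\in f^{-J}(a)$, define
$$b_j(x):=\mu_j^x(Z[t])\quad\mbox{if }j\leq J',\qquad b_j(x):=d^{-j}\deg Z\quad\mbox{if }j>J'.$$

\begin{lemma}\label{lem_step}
For $x\in f^{-J}(a)$ and $m\geq 0$, we have
$${|P^m\varphi(x)|\over v(a)}\leq CHd^{-\alpha m/2}+2C_2\sum_{0\leq j<m}(J+j)\,b_j(x)\,M_{m-j}\,\theta^{m-j}.$$
\end{lemma}
\proof
Almost every projective line $\ell$ through $x$ lies in none of the hypersurfaces $f^j(Z)$, $j\geq 0$. Fix such a line and let $\Delta$ be the disc $\ell\cap B(x,r)$. The curve $f^{-j}(\ell)$ has degree at most $d^{(k-1)j}$. None of its components lies in $Z$, because each of them is mapped onto $\ell$.

We define families $\Gc_j$ of holomorphic maps $g:\Delta\to\P^k$ with $f^j\circ g={\rm id}$. The family $\Gc_0$ consists of the inclusion. Let $\Sc_j$ be the set of $g\in\Gc_j$ whose image meets $Z$. Each $g\in\Gc_j\setminus\Sc_j$ has $d^k$ lifts by $f$, with disjoint images, and all these lifts form $\Gc_{j+1}$. By induction, the images of the elements of $\Gc_j$ are pairwise disjoint, and for $z\in\Delta$,
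\begin{equation}\label{eq_stop}
P^m\varphi(z)=d^{-km}\sum_{g\in\Gc_m}\varphi(g(z))+\sum_{j<m}d^{-kj}\sum_{g\in\Sc_j}P^{m-j}\varphi(g(z)).
\end{equation}
We compare the value of each term at $z=x$ with its mean over the circle of radius $\epsilon r$.

The family $\Gc_m$ has at most $d^{km}$ elements, and their total area is at most $d^{(k-1)m}$. By Lemma \ref{lem_disc} and concavity, the first sum in \eqref{eq_stop} contributes at most
$$CHd^{-km}\sum_{g\in\Gc_m}\area(g)^{\alpha/2}\leq CHd^{-\alpha m/2}.$$

Next, $d^{-kj}\#\Sc_j\leq b_j(x)$. For $j>J'$, this is B\'ezout's theorem for $f^{-j}(\ell)\cap Z$. For $j\leq J'$, it holds because by (ii) the points $g(x)$, $g\in\Sc_j$, are distinct points of $f^{-j}(x)\cap Z[t]$. Moreover, by (i) and \eqref{eq_w}, any point $y\in g(\Delta)$ with $g\in\Gc_j$ satisfies
$$w(y)\leq w(a)+\log 2+(J+j)\log L\leq C_2(J+j)w(a).$$
Hence $y\notin Y$ and $v(y)\leq C_2(J+j)v(a)$. So the term of index $j$ in \eqref{eq_stop} is bounded on $\Delta$ by $C_2(J+j)b_j(x)M_{m-j}\theta^{m-j}v(a)$. It contributes at most twice this quantity.

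These bounds do not depend on $\ell$. When we average over $\ell$, the circle mean of $P^m\varphi$ becomes $\langle\sigma_{x,\epsilon r},P^m\varphi\rangle$. Now $1+\log(1/(\epsilon r))$ is at most $Cw(a)$ in case (a), and at most $Csv(a)$ in case (b). In both cases Lemma \ref{lem_sphere} bounds this mean, in modulus, by $CHv(a)d^{-\alpha m/2}$. As $v\geq 1$, the lemma follows.
\endproof

\noindent
{\bf End of the proof of Proposition \ref{prop_main}.}
For $n<J$, we have $M_n\leq\theta^{-J}H$. For $n\geq J$, write $P^n\varphi(a)=\langle\mu_J^a,P^{n-J}\varphi\rangle$ and integrate the inequality of Lemma \ref{lem_step}, with $m=n-J$, against $\mu_J^a$. If $j\leq J'$, Proposition \ref{prop_count} gives
$$\langle\mu_J^a,b_j\rangle=\mu_{J+j}^a(Z[t])\leq C_1\theta_1^{J+j}.$$
Divide by $\theta^n$ and use $d^{-\alpha/2}\leq\theta$ and \eqref{eq_J}. We get
$$M_n\leq CH+{1\over 2}\max_{i<n}M_i.$$
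By induction, $M_n\leq 2\max(C,\theta^{-J})H$ for all $n$.
\hfill$\square$

\section{Exceptional points}

This section contains the proof of Theorem \ref{th_excep}. A {\it random backward orbit} of $a$ is the Markov chain $(x_j)$ such that $x_0=a$ and $x_{j+1}$ is chosen with law $\mu_1^{x_j}$. So $x_j$ has law $\mu_j^a$. If $\tau$ is the first time at which the chain is outside a given set, the Markov property gives
\begin{equation}\label{eq_markov}
P^n\varphi(a)=\E\big[\varphi(x_n);\,\tau>n\big]+\sum_{j=0}^n\E\big[P^{n-j}\varphi(x_j);\,\tau=j\big].
\end{equation}
We write $q_j:=\Prob(\tau>j)$, so that $q_{-1}=1$. The upper bound in the theorem is the case $\theta=\rho(a)$ of the following proposition.

\begin{proposition}\label{prop_upper}
Let $\alpha,\theta$ be as in Theorem \ref{th_main} and $Y_0:=\{\rho>\theta\}$. There are $A,M>0$ such that for all $a\notin Y_0$ and $n\geq 0$,
$$\|\mu_n^a-\mu\|_{-\alpha}\leq A(n+1)^Mw_{Y_0}(a)^{\alpha/2}\theta^n.$$
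\end{proposition}
\proof
Replacing $f$ by $f^N$ changes $d$ and $\rho$ into $d^N$ and $\rho^N$. By \eqref{eq_w}, the statement for $f^N$ and $\theta^N$ implies the statement for $f$ and $\theta$. So we may assume that the proper periodic varieties $X_1,\ldots,X_l$ with $\rho(X_i)=\theta$ are fixed by $f$. Number them by non-decreasing dimension and put $Y_i:=Y_0\cup X_1\cup\cdots\cup X_i$.

We prove the estimate with $Y_i$ in place of $Y_0$, by descending induction on $i$. For $Y_l=\Sigma_\theta$, it follows from Theorem \ref{th_main}. Assume it for $Y_i$, and put $Y:=Y_{i-1}$, $X:=X_i$ and $p:=\dim X$. Let $Z\subsetneq X$ and $K_0$ be given by Lemma \ref{lem_loj}(3).

If $p\geq 1$, then $\rho_{p-1}(Y)<\theta$. Indeed, a periodic variety $V\not\subset Y$ of dimension $<p$ has $\rho(V)<\theta$, and only finitely many of these values exceed $1/d$. The varieties of dimension $\geq p$ contribute at most $\theta/d$. So the conclusion of Proposition \ref{prop_count} holds for $Z$ with a rate $\theta_1<\theta$ and constants $C_1,K$. This is also true if $p=0$, since $Z$ is then empty.

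Fix $a\notin Y$ and $n\geq 1$. Let $s\geq 0$ be the least integer with $C_1n(\theta_1/\theta)^s\leq\theta/2$, and put
$$t:=K_0K^{s+1}(w_Y(a)+n\log L).$$
Since $s=O(1+\log n)$, we have $t\leq Cn^{M'}w_Y(a)$ for a constant $M'$. Let $\tau$ be the first time such that $x_\tau\notin X[t]$. By Lemma \ref{lem_loj}(3), for $0\leq j<n$,
$$q_{j+1}\leq\theta q_j+\Prob\big(\tau>j,\ x_j\in Z[t/K_0]\big).$$
If $j\leq s$, the last probability is at most $C_1\theta_1^j$. If $j>s$, it is at most $C_1\theta_1^sq_{j-s}$. To see this, apply Proposition \ref{prop_count} to the point $x_{j-s}$, which is allowed by \eqref{eq_w}. Put $Q:=\max_{0\leq j\leq n}\theta^{-j}q_j$. Dividing by $\theta^{j+1}$ and summing, we get
$$Q\leq 1+\theta^{-1}C_1\sum_{j\geq 0}(\theta_1/\theta)^j+\theta^{-1}C_1n(\theta_1/\theta)^sQ\leq C+Q/2.$$
Hence $q_j\leq C\theta^j$ for $j\leq n$.

If $\tau=j\leq n$, then $x_j\notin Y_i$ and $w_{Y_i}(x_j)\leq t+1$. Let $\langle\mu,\varphi\rangle=0$ and $\|\varphi\|_{\Cc^\alpha}\leq 1$. By \eqref{eq_markov} and the induction hypothesis,
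$$|P^n\varphi(a)|\leq q_n+\sum_{j=0}^nq_{j-1}A(n+1)^M(t+1)^{\alpha/2}\theta^{n-j}\leq C(n+1)^{M+M'+1}w_Y(a)^{\alpha/2}\theta^n.$$
\endproof

The set $\Sigma$ may meet the support of $\mu$, so Lemma \ref{lem_mass} does not give the lower bound directly. We need suitable test functions. Assume $\Sigma\neq\varnothing$ and fix $1/d<\theta<\theta'<\min_\Sigma\rho$.

\begin{lemma}\label{lem_test}
There are a constant $C_0$, and for each $s\geq 1$ a neighbourhood $\Omega_s$ of $\Sigma$ and a smooth function $0\leq\chi_s\leq 1$ equal to $1$ on $\Omega_s$, such that $\langle\mu,\chi_s\rangle\to 0$ as $s\to\infty$ and
$$|P^m\chi_s(x)-\langle\mu,\chi_s\rangle|\leq C_0\theta^m\qquad\mbox{for }x\notin\Omega_s,\ m\geq 0.$$
\end{lemma}
\proof
Let $h_i$ be homogeneous polynomials of the same degree $D$ which define $\Sigma$, and put $u:=\log\big(\sum|h_i(z)|^2/\|z\|^{2D}\big)$. This function is quasi-p.s.h., and $e^u$ is smooth with zero set $\Sigma$. Fix a smooth function $0\leq\xi\leq 1$, equal to 1 on $(-\infty,-2]$ and to 0 on $[-1,\infty)$. Put
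$$\chi_s:=\xi(u/s),\qquad\Omega_s:=\{u\leq-2s\}.$$
Then $\langle\mu,\chi_s\rangle\to 0$ because $\mu(\Sigma)=0$. Writing $\chi_s$ as a function of $e^u$, we get $\|\chi_s\|_{\Cc^2}\leq Ce^{4s}$.

We can write $\xi=\xi_1-\xi_2$, where the $\xi_i$ are convex, non-decreasing, Lipschitz, and constant near $-\infty$. Then $\ddc\xi_i(u/s)\geq-Cs^{-1}\omega$, and so $\|\chi_s\|_*\leq C/s$. Finally, $e^u\leq C\dist(\cdot,\Sigma)$, hence $w_\Sigma\leq Cs$ outside $\Omega_s$. Since $\rho_{k-1}(\Sigma)=1/d$, it remains to apply Proposition \ref{prop_main}(b) with $Y=\Sigma$ and $2s$ in place of $s$.
\endproof

\noindent
{\bf End of the proof of Theorem \ref{th_excep}.}
Fix $s$ so large that $\chi:=\chi_s$ and $\eta:=\langle\mu,\chi\rangle$ satisfy
$$\eta+\sum_{m\geq 0}\theta'^{\,-m-1}\min(\eta,C_0\theta^m)\leq{1\over 2}\cdot$$
This is possible by dominated convergence. Let $a\in\Sigma$ and let $\tau$ be the first time such that $x_\tau\notin\Omega_s$. As $\Sigma$ is forward invariant, $x_n\in\Sigma$ implies $\tau>n$. So $q_n\geq c\rho(a)^n$ by Lemma \ref{lem_mass}, and $\theta'^{\,-n}q_n\to\infty$.

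Call $n$ a {\it record} if $\theta'^{\,-j}q_j\leq\theta'^{\,-n}q_n$ for all $0\leq j\leq n$. There are infinitely many records. Outside $\Omega_s$ we have $P^m\chi-\eta\geq-\min(\eta,C_0\theta^m)$, since $\chi\geq 0$. So, if $n$ is a record, \eqref{eq_markov} applied to $\chi-\eta$ gives
\begin{equation}\label{eq_record}
\langle\mu_n^a-\mu,\chi\rangle\geq(1-\eta)q_n-\sum_{m=0}^{n-1}q_{n-m-1}\min(\eta,C_0\theta^m)\geq{q_n\over 2}\geq c\rho(a)^n.
\end{equation}
This proves the last assertion of the theorem.

Now let $n\geq 1$ be arbitrary and let $m$ be the last record with $m\leq n$. By \eqref{eq_record} and the upper bound for $\alpha=2$, we have $q_m\leq C(n+1)^M\rho(a)^m$. Therefore
$$c\big(\rho(a)/\theta'\big)^n\leq\theta'^{\,-n}q_n\leq\theta'^{\,-m}q_m\leq C(n+1)^M\big(\rho(a)/\theta'\big)^m.$$
Hence $n-m=O(1+\log n)$, and the $\Cc^2$ norm of $\chi\circ f^{n-m}$ is bounded by a constant times a power of $n$. Since
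$$\langle\mu_n^a-\mu,\chi\circ f^{n-m}\rangle=\langle\mu_m^a-\mu,\chi\rangle\geq c\rho(a)^m\geq c\rho(a)^n,$$
the lower bound follows for $\alpha=2$, and so for all $\alpha\leq 2$.
\hfill$\square$

\section{Examples}

We prove the two parts of Proposition \ref{prop_ex} in turn.

\medskip\noindent
{\bf Latt\`es maps.} Such maps exist in every dimension, for instance as symmetric products of Latt\`es maps of $\P^1$. Their equilibrium measure is the image of the Haar measure of a complex torus by a finite holomorphic map onto $\P^k$. The latter map is Lipschitz, so $\mu(B(x,r))\geq cr^{2k}$ for all $x$ and $r\leq 1$.

Choose $2d^{kn}$ disjoint balls of radius $r=c'd^{-n/2}$, with $c'$ a small constant. At least half of them miss $f^{-n}(a)$. On each of those, take a rescaled bump function of height $r^\alpha$, and let $\varphi$ be the sum. Then $\|\varphi\|_{\Cc^\alpha}\leq C$, $\langle\mu_n^a,\varphi\rangle=0$ and $\langle\mu,\varphi\rangle\geq cd^{kn}r^{2k+\alpha}$. This proves (1).

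\medskip\noindent
{\bf Triangular maps.} Put $p_c(y):=y^d+cy^m/8$ and
$$f(z_1,\ldots,z_k):=\big(p_{z_0}(z_1),p_{z_1}(z_2),\ldots,p_{z_{k-1}}(z_k)\big),\qquad z_0:=1.$$
The homogeneous part of degree $d$ vanishes only at 0, so $f$ extends to $\P^k$. For $|c|\leq 2$, we have $|p_c(y)|>2$ when $|y|>2$, and
\begin{equation}\label{eq_pc}
|p_c(y)|\leq\tfrac34|y|^m\qquad\mbox{when }|y|^{d-m}\leq 1/2.
\end{equation}
In particular, the polydisc $\Pi:=\{|z_i|\leq 2\}$ contains the preimages of its points. We take $a:=0$.

We check that $\rho(0)=m/d$. The hyperplane $\{z_k=0\}$ gives $\rho(0)\geq m/d$. Conversely, let $V\ni 0$ be a proper periodic variety, and let $V_i$ be the closure of the projection of $V\cap\C^k$ to the first $i$ coordinates. We have $\kappa_1=e_1\cdots e_k$, where $e_i(z)$ is the local degree of $p_{z_{i-1}}$ at $z_i$. If $\dim V_i>\dim V_{i-1}$, the generic value of $e_i$ on each variety of the cycle of $V$ is 1. There are $\codim V$ other indices, and $e_i\leq d$ for each of them. So it suffices to show that, for the first of these indices, the generic value of $e_i$ is at most $m$ on each variety of the cycle.

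If $i=1$, then $V_1=\{0\}$ and $e_1=m$. If $i\geq 2$, the cycle of $V_i$ consists of hypersurfaces of $\C^i$ which dominate $\C^{i-1}$. On such a hypersurface the generic value of $e_i$ is 1, except on $\{z_i=0\}$, where it is $m$, and on the irreducible hypersurface $\Gamma:=\{8dz_i^{d-m}+mz_{i-1}=0\}$, where it is 2. It remains to see that $\Gamma$ is not periodic when $m=1$. Solving $z_j^{d-1}=1-z_{j-1}/8$ successively, we find a fixed point $(z_1,\ldots,z_{i-1})$ of the induced map with $0<|z_j|\leq 2$. Put $c:=z_{i-1}$. If $\Gamma$ were periodic, an iterate of $p_c$ would send the set of critical points of $p_c$ into itself. But by \eqref{eq_pc} these points are attracted by 0, which is not critical. So $\rho(0)=m/d$.

Let $\nu$ be a smooth radial probability measure on $\{|\zeta|\leq 1/2\}$. Let $\varphi$ be a smooth function on $\P^k$ equal to $\int\log|z_k-\zeta|\,d\nu(\zeta)$ on $\Pi$. For $b\in\Pi$, denote by $c_j$ the coordinate $z_{k-1}$ of the $j$-th point of a random backward orbit of $b$. The polynomial $F:=p_{c_1}\circ\cdots\circ p_{c_n}$ is monic of degree $d^n$ and vanishes at 0. Summing first over the last coordinate of the preimages, we get
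$$P^n\varphi(b)=d^{-n}\,\E\int\log|F(\zeta)-b_k|\,d\nu(\zeta).$$
If $|b_k|=1$, this is non-negative by the sub-mean inequality. Choosing such a point $b$ outside $\Ec$, we deduce that $\langle\mu,\varphi\rangle\geq 0$.

Now take $b=0$. Let $\tau_i$ be the last time at which the $i$-th coordinate of the backward orbit vanishes, and $\tau_0:=0$. This coordinate is zero up to time $\tau_{i-1}$. At each later step it stays zero with probability $m/d$, and once it has left 0 it never returns. So the differences $\tau_i-\tau_{i-1}$ are independent and take the value $j\geq 0$ with probability $(1-m/d)(m/d)^j$. Thus $\tau:=\tau_{k-1}$ is zero if $k=1$, and
$$\Prob(\tau=j)\geq c(j+1)^{k-2}(m/d)^j\qquad\mbox{if }k\geq 2.$$
If $\tau=j<n$, then $F=(p_{c_{j+1}}\circ\cdots\circ p_{c_n})^{d^j}$. In all cases $|F|\leq 1$ on the support of $\nu$. By \eqref{eq_pc},
$$\langle\mu-\mu_n^0,\varphi\rangle\geq\log(4/3)\,d^{-n}\sum_{j<n}\Prob(\tau=j)\,d^j\,(1+m+\cdots+m^{n-j-1}).$$
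The last sum is at least $cn^k$ if $m=1$, and at least $cn^{k-1}m^n$ if $m\geq 2$. This proves (2).
\hfill$\square$

\medskip

When $m=1$ and $k\geq 2$, the origin is a fixed point of local degree $d^{k-1}\geq d$. It therefore belongs to all the sets $E_\lambda$ of \cite{DS10}, although it is not in $\Sigma$.

\begin{thebibliography}{99}
\small

\bibitem{Ahn} T. Ahn, Equidistribution in higher codimension for holomorphic endomorphisms of $\P^k$, {\it Trans. Amer. Math. Soc.} {\bf 368} (2016).

\bibitem{BCR} J. Bochnak, M. Coste, M.-F. Roy, {\it Real algebraic geometry}, Springer, 1998.

\bibitem{BD} J.-Y. Briend, J. Duval, Deux caract\'erisations de la mesure d'\'equilibre d'un endomorphisme de $\P^k(\C)$, {\it Publ. Math. IH\'ES} {\bf 93} (2001); erratum, {\bf 109} (2009).

\bibitem{Brolin} H. Brolin, Invariant sets under iteration of rational functions, {\it Ark. Mat.} {\bf 6} (1965).

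\bibitem{Demailly} J.-P. Demailly, {\it Complex analytic and differential geometry}, online book.

\bibitem{Dinh} T.-C. Dinh, Analytic multiplicative cocycles and holomorphic dynamical systems, {\it Complex Var. Elliptic Equ.} {\bf 54} (2009).

\bibitem{DS03} T.-C. Dinh, N. Sibony, Dynamique des applications d'allure polynomiale, {\it J. Math. Pures Appl.} {\bf 82} (2003).

\bibitem{DS10} T.-C. Dinh, N. Sibony, Equidistribution speed for endomorphisms of projective spaces, {\it Math. Ann.} {\bf 347} (2010); arXiv:0901.3000.

\bibitem{DSsurvey} T.-C. Dinh, N. Sibony, Dynamics in several complex variables: endomorphisms of projective spaces and polynomial-like mappings, {\it Lecture Notes in Math.} {\bf 1998}, Springer, 2010.

\bibitem{DO} D. Drasin, Y. Okuyama, Equidistribution and Nevanlinna theory, {\it Bull. Lond. Math. Soc.} {\bf 39} (2007).

\bibitem{Favre} C. Favre, Multiplicity of holomorphic functions, {\it Math. Ann.} {\bf 316} (2000).

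\bibitem{FS} J.-E. Forn\ae ss, N. Sibony, Complex dynamics in higher dimensions, in {\it Complex potential theory}, Kluwer, 1994.

\bibitem{FLM} A. Freire, A. Lopes, R. Ma\~n\'e, An invariant measure for rational maps, {\it Bol. Soc. Brasil. Mat.} {\bf 14} (1983).

\bibitem{Gignac} W. Gignac, Measures and dynamics on Noetherian spaces, arXiv:1202.0793.

\bibitem{HJ} M. Hao, Z. Ji, Equidistribution speed of iterated preimages for rational maps on the Riemann sphere, arXiv:2602.13950.

\bibitem{LYY} Q. Liu, Y. Yang, Z. You, Exponential equidistribution of inverse images of algebraic cycles in projective space, arXiv:2612.26471.

\bibitem{Lyubich} M. Lyubich, Entropy properties of rational endomorphisms of the Riemann sphere, {\it Ergodic Theory Dynam. Systems} {\bf 3} (1983).

\bibitem{Okuyama} Y. Okuyama, Selberg and Brolin on value distribution of complex dynamics, arXiv:2602.08454.

\bibitem{Taflin} J. Taflin, Equidistribution speed towards the Green current for endomorphisms of $\P^k$, {\it Adv. Math.} {\bf 227} (2011).

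\end{thebibliography}

\end{document}
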